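\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bk}{\boldsymbol{\kappa}}
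\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fM}{\mathfrak{M}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\spe}{sp}

\begin{document}

\title[Generalised Kato classes for arbitrary weight one forms]{Nonvanishing of generalised Kato classes\\ for arbitrary weight one forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve of positive even analytic rank, and let $p\geq5$ be a good ordinary prime. Darmon and Rotger attach to $E$ and a weight one newform $g$ with $L(E,\ad^0g,1)\neq0$ a class $\kappa_p(E,g)$ in the $p$-adic Selmer group of $E$. Under the usual local hypotheses, we prove that this class is nonzero if and only if the Selmer group is two-dimensional and has nonzero restriction at $p$. The form $g$ may have any projective image. The result holds at every such $p$ if $E$ has CM, and otherwise outside a finite set of primes depending only on $E$. Earlier results required $g$ to be a theta series of an imaginary quadratic field in which $p$ splits, and for CM curves they concerned a modified class.
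\end{abstract}

\maketitle

\section{Introduction}

Let $E/\Q$ be an elliptic curve of conductor $N$ whose $L$-function has a zero of even order at $s=1$, and let $p\geq 5$ be a prime of good ordinary reduction. Heegner points produce no point of infinite order in $E(\Q)$ in this situation. As a substitute, Darmon--Rotger \cite{DR2,DR3} proposed their \emph{generalised Kato classes}. These are $p$-adic limits of diagonal cycles. They depend on an auxiliary newform $g$ of weight one, and they are conjectured to be nonzero exactly when $\Sel(\Q,V_pE)$ has dimension two.

In the known cases of this conjecture, $g$ is a theta series of an imaginary quadratic field in which $p$ splits. The triple product then decomposes along the Hida family of $g$, and anticyclotomic Iwasawa theory applies. In this way Castella--Hsieh \cite{CH} treated curves with a prime of multiplicative reduction, under hypotheses on $E[p]$ (see also \cite{Cas2}). For CM curves, Castella \cite[Thm.~B]{Cas1} obtained the analogous result for a modified class, in which the newform of $E$ is replaced by another theta series of the CM field.

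In this paper we prove Castella's nonvanishing criterion for the original classes of Darmon--Rotger, for curves with or without CM. The form $g$ may be tetrahedral, octahedral or icosahedral, or induced from a real or imaginary quadratic field.

\subsection{Generalised Kato classes attached to $E$ and $g$}\label{ss:setting}

Let $g$ be a cuspidal newform of weight one, level $N_g$ and character $\chi_g$, with Artin representation $V_g$. Let $h$ be the newform attached to $g\otimes\chi_g^{-1}$, so that $V_g\otimes V_h=\mathbf 1\oplus\ad^0g$. We make the following assumptions throughout.
\begin{itemize}
\item[(reg)] We have $p\nmid N_g$, the roots $\alpha_g,\beta_g$ of the Hecke polynomial of $g$ at $p$ are distinct, and $V_g$ is not induced from a real quadratic field in which $p$ splits.
\item[(H)] The local root number of $V_pE\otimes V_g\otimes V_h$ is $+1$ at every finite prime.
\item[(nv)] $L(E,\ad^0g,1)\neq0$.
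\end{itemize}
By \cite{BD}, (reg) makes the eigencurve \'etale over weight space at both $p$-stabilisations of $g$. Condition (H) is automatic if $(N,N_g)=1$.

For $a\in\{\alpha_g,\beta_g\}$ and $b\in\{\alpha_g^{-1},\beta_g^{-1}\}$, the construction of Darmon--Rotger, followed by the contraction $V_g\otimes V_h\to\mathbf 1$, gives a class
\[
\kappa_{a,b}\in\Sel(\Q,V_pE)\otimes\Phi .
\]
Here $\Phi$ is a finite extension of $\Q_p$, and the class is formed with test vectors for the local trilinear forms (\S\ref{ss:test}). Put $\kappa_p(E,g)=\kappa_{\alpha_g,\alpha_g^{-1}}$, for either ordering of the roots. Let $\res_p:\Sel(\Q,V_pE)\to E(\Q_p)\hat\otimes\Q_p$ be the restriction map.

\begin{thmintro}\label{thmA}
Suppose that $E$ has CM. Then
\[
\kappa_p(E,g)\neq0\quad\Longleftrightarrow\quad\dim_{\Q_p}\Sel(\Q,V_pE)=2\ \text{ and }\ \res_p\neq0,
\]
and in that case $\kappa_p(E,g)$ spans $\ker(\res_p)\otimes\Phi$. The two classes $\kappa_{a,b}$ with $ab\neq1$ are zero.
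\end{thmintro}

\begin{thmintro}\label{thmB}
The conclusions of Theorem~\ref{thmA} hold for a curve $E$ without CM, provided that:
\begin{itemize}
\item[(a)] $G_\Q\to\GL(E[p])$ is surjective and has prime-to-$p$ conductor $N$;
\item[(b)] $E(\Q_\ell)[p]=0$ for every $\ell\mid N$;
\item[(c)] $E[p]$ has no nontrivial first order deformation with cyclotomic determinant that is finite flat at $p$ and unramified outside $Np$.
\end{itemize}
These conditions exclude only finitely many $p$, and they do not involve $g$.
\end{thmintro}

The last assertion follows for (a) from Serre's open image theorem and the theory of the Tate curve, and it is clear for (b). By \cite{Wil,Dia}, condition (c) follows from (a) unless the newform of $E$ is congruent to another weight two newform of level dividing $N^3$.

If $E$ has no prime of multiplicative reduction, the proof of Theorem~\ref{thmB} uses the cyclotomic main conjecture in the form proved in the preprint \cite{Xu}. If it has such a prime, the published results of \cite{Kato,SU,Ski} suffice.

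\subsection{Application to curves of rank two}

A rational point of infinite order has nonzero restriction at $p$. The theorems therefore have the following consequence.

\begin{corintro}
In the setting of Theorem~\ref{thmA} or~\ref{thmB}, suppose that $E(\Q)$ is infinite. Then the equivalence conjectured by Darmon--Rotger holds:
\[
\kappa_p(E,g)\neq0\quad\Longleftrightarrow\quad\dim_{\Q_p}\Sel(\Q,V_pE)=2.
\]
If $E(\Q)\otimes\Q$ has a basis $P_1,P_2$, then $\kappa_p(E,g)\neq 0$ if and only if the $p$-primary part of the Tate--Shafarevich group of $E$ is finite. In that case $\kappa_p(E,g)$ is a nonzero multiple of $\log_{E,p}(P_2)P_1-\log_{E,p}(P_1)P_2$.
\end{corintro}

This falls short of the full conjectures of \cite{DR3}. We do not treat supersingular primes, the primes excluded by (a)--(c), or pairs $(g,h)$ that are not dual to each other. We also say nothing about the rationality of the constant of proportionality.

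\subsection{The method}

As in \cite{Cas1}, we measure the divisibility of a family of diagonal classes by means of a reciprocity law and a main conjecture. The difference is that we keep $g$ fixed and deform the newform $f$ of $E$. For every form $\varphi$ in the family, the triple product $L$-value is the product of the central values of $\varphi$ and $\varphi\otimes\ad^0g$. We control the second factor by a period of the base change of $g$ to a real quadratic field. Chen--Cheng \cite{CC} used such base changes to study the algebraicity of $L$-values for $\GL_3\times\GL_2$.

When $E$ has CM we use the Hida family of $f$. For other curves this would require the generic nonvanishing of central values in that family, so we deform $f$ at Taylor--Wiles primes instead. We choose these primes so that, to first order, the dual Selmer group satisfies the relations given by a generic alternating matrix. The irreducibility of the Pfaffian then allows us to conclude from the rank zero Birch--Swinnerton-Dyer formula at one point of the family.

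Patched Galois cohomology appears in work of Sweeting \cite{Swe}. Auxiliary tame primes, with first order obstructions computed by commutators, are used by OpenAI \cite{OAI}, Fan--Wan and Xu; see \cite[\S\S1.5, 1.7]{Xu}. Proposition~\ref{prop:pf} is a version of that computation for self-dual deformations of $E[p]$.

\section{Triple product periods}

In this section we compare the triple product periods of $(\varphi,g,h)$, for varying $\varphi$, with periods of a Hilbert modular form. Fix an isomorphism $\mathbf C\simeq\overline\Q_p$. The field $\Phi$, with ring of integers $\sO$ and uniformiser $\varpi$, will be enlarged finitely many times. We write $\pi_\varphi$ for the unitary automorphic representation of a newform $\varphi$, and $\pi_d$ for the degeneracy map $z\mapsto dz$ between modular curves.

\subsection{Test vectors}\label{ss:test}

By \cite{Pra}, condition (H) says that each $\pi_{f,\ell}\otimes\pi_{g,\ell}\otimes\pi_{h,\ell}$ carries a nonzero $\GL_2(\Q_\ell)$-invariant linear form. This form is unique up to scaling, and for $\ell\nmid NN_g$ it is nonzero on the spherical vector. A triple $(d_1,d_2,d_3)$ of positive integers prime to $p$ is a \emph{test triple} if all these forms are nonzero on the local components of $f(d_1z)\otimes g(d_2z)\otimes h(d_3z)$.

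\begin{lem}
After twisting $g$ by a Dirichlet character unramified outside $NN_g$, a test triple exists.
\end{lem}

\begin{proof}
Let $\ell\mid NN_g$. The new vector $v_1$ generates $\pi_{f,\ell}$, so the form is nonzero on some $v_1\otimes v_2\otimes v_3$. We may take $v_2,v_3$ to be eigenvectors of $\mathrm{diag}(\Z_\ell^\times,1)$. Their characters are inverse to each other, and a twist makes both trivial. After translating the three vectors by $\mathrm{diag}(\ell^{-m},1)$ with $m$ large, they are fixed by $K_1(\ell^r)$ for some $r$. By the theory of newforms they are then linear combinations of translates of new vectors by $\mathrm{diag}(\ell^{-j},1)$, $j\geq0$.
\end{proof}

Twisting changes neither $\ad^0g$ nor our hypotheses. Fix any test triple, and a common multiple $M$ of $d_1N$, $d_2N_g$, $d_3N_g$ prime to $p$. Let
\[
\xi\in\bigotimes_{\ell\mid M}\pi_{g,\ell}\otimes\pi_{h,\ell}
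\]
be the image of $g(d_2z)\otimes h(d_3z)$ under the trace $\pi_{d_1*}$ from level $\Gamma_0(M)$ to level $\Gamma_0(N)$, acting diagonally. The product of the local forms is nonzero on $f\otimes\xi$.

\subsection{Comparison with a twisted period}

Since $E$ has root number $+1$, there is by \cite{FH} a real quadratic field $F$, of discriminant $D$ and character $\eta$, such that all primes dividing $Mp$ split in $F$ and
\[
L(f\otimes\eta,1)\neq0 .
\]
For $\cF\in\{\Q^2,F\}$ let $\pi_{g,\cF}$ be the base change of $\pi_g$ to $\GL_2(\A_\cF)$. It is cuspidal, because $V_g$ is unramified at the primes dividing $D$. We let $\GL_2(\A_\Q)$ act on it by restriction, twisted by $\chi_g^{-1}\circ\det$. At a place $v$ split in $\cF$ the local component is then $\pi_{g,v}\otimes\pi_{h,v}$. For $G\in\pi_{g,\cF}$ we denote by $G|$ the restriction of $G$ to $\GL_2(\A_\Q)$, multiplied by $\chi_g^{-1}\circ\det$. Classically, this is restriction to the diagonal.

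Let $G_\cF\in\pi_{g,\cF}$ be the holomorphic vector of weight $(1,1)$ which equals $\xi$ at the primes dividing $M$ and is spherical elsewhere, with one exception. For $\cF=F$ and $\ell\mid D$ we use a $\GL_2(\Z_\ell)$-fixed vector $w_\ell$, to be chosen below.

Let $Q$ be a squarefree product of primes $q\nmid Mp$ split in $F$. Define $G_{\cF,Q}$ by replacing, for each $q\mid Q$, the local component of $h(z)$ by that of $h(q^2z)$. The Fourier coefficients of the $G_{\cF,Q}$ have denominators bounded independently of $Q$, and we scale $G_F$ so that they lie in $\sO$. For even $k\geq2$ let
\[
\Xi^k_{\cF,Q}\in S_k(\Gamma_0(NQ^2))
\]
be the holomorphic projection of $(\delta_1^{k/2-1}G_{\cF,Q})|$, where $\delta_1$ is the Maass--Shimura operator in the first variable. For example, $\Xi^2_{\Q^2,Q}=\pi_{d_1*}\bigl(g(d_2z)h(d_3Q^2z)\bigr)$.

If $\cP$ is a polynomial in variables $(Z_\ell)_{\ell\mid D}$ and $\varphi$ is an eigenform of weight $k$, we write $\cP(\varphi)$ for its value at $Z_\ell=\ell^{1-k/2}a_\ell(\varphi)$.

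\begin{prop}\label{prop:ratio}
The $w_\ell$ can be chosen so that $\Xi^2_{F,1}$ has nonzero $f$-component. There are then $\cP_1,\cP_2\in\sO[(Z_\ell)_{\ell\mid D}]$, independent of $k$ and $Q$, with $\cP_1(f)\cP_2(f)\neq0$ and
\begin{equation}\label{eq:ratio}
\cP_1(\varphi)\,\lambda(\Xi^k_{\Q^2,Q})^2\,L(\varphi\otimes\eta,k/2)=\cP_2(\varphi)\,\lambda(\Xi^k_{F,Q})^2\,L(\varphi,k/2)
\end{equation}
for every newform $\varphi$ occurring in $S_k(\Gamma_0(NQ^2))$ and every linear form $\lambda$ factoring through the $\varphi$-isotypic quotient of this space.
\end{prop}

\begin{proof}
Put $\Pi_\cF=(\pi_\varphi\otimes\chi_g^{-1})\boxtimes\pi_{g,\cF}$, and let $\eta_F=\eta$ and $\eta_{\Q^2}=1$. The tensor induction of $V_g$ from $\cF$ to $\Q$ is $\mathrm{Sym}^2V_g\oplus(\det V_g\otimes\eta_\cF)$. Hence the central value of the triple product $L$-function of $\Pi_\cF$ is
\begin{equation}\label{eq:artin}
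L(\varphi\otimes\ad^0g,k/2)\cdot L(\varphi\otimes\eta_\cF,k/2).
\end{equation}

For $\varphi=f$ and $\cF=F$ this is nonzero, by (nv). By \cite[Thm.~1.1]{PSP} there is a quaternion algebra over $\Q$ to which $\Pi_F$ transfers with nonzero diagonal period. This algebra is split at $\infty$ and at every $\ell\nmid N$, because the transfer exists. It is split at $\ell\mid N$ by (H) and \cite{Pra}. So the period is nonzero on $\Pi_F$ itself, and it is a product of local invariant forms.

These forms are nonzero on our vectors at the unramified primes and at the primes dividing $M$. The same is true at $\infty$: the local form is unique, and the nonzero weight two cusp form $gh$ pairs nontrivially with some eigenform. At $\ell\mid D$ the spherical vector $v_\ell$ generates $\pi_{f,\ell}$. So the local form is nonzero on $v_\ell\otimes w_\ell$ for some $w_\ell$, which we may average over $\GL_2(\Z_\ell)$. This proves the first assertion.

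In general, $\lambda$ is the Petersson pairing with a vector of $\pi_\varphi$ that is spherical outside $NQ$. Thus $\lambda(\Xi^k_{\cF,Q})$ is the diagonal period $I(\phi_\cF)$ of a vector $\phi_\cF\in\Pi_\cF$. Let $B$ be the bilinear Petersson pairing on $\Pi_\cF$, twisted by the inverse of the central character. Let $\Sigma$ be the set of places dividing $DMpQ\infty$. Ichino's formula \cite[Thm.~1.1]{Ich} states that
\[
I(\phi_\cF)^2=C_\cF\,\zeta^\Sigma_\cF(2)\,\frac{L^\Sigma(1/2,\Pi_\cF)}{L^\Sigma(1,\Pi_\cF,\mathrm{Ad})}\int_{\PGL_2(\Q_\Sigma)}B(\Pi_\cF(x)\phi_\cF,\phi_\cF)\,dx,
\]
where $C_\cF\neq0$ depends only on $\cF$ and on the measures.

At a place $v\in\Sigma$ not dividing $D$, the local representations and vectors are the same for the two choices of $\cF$. We may factor $B$ so that its local factors there are also the same. Using \eqref{eq:artin} we obtain
\[
I(\phi_\cF)^2=\Lambda\cdot C'_\cF\cdot L^\Sigma(\varphi\otimes\eta_\cF,k/2)\prod_{\ell\mid D}J_{\cF,\ell}.
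\]
Here $\Lambda$ does not depend on $\cF$, the constant $C'_\cF\neq0$ does not depend on $(k,Q,\varphi,\lambda)$, and $J_{\cF,\ell}$ is the local integral at $\ell$.

By the Cartan decomposition, $J_{\cF,\ell}=\sum_{m\geq0}\tau_mu_m$, where
\[
\sum_m\tau_my^m=\frac{1-y^2}{1-Z_\ell\,y+\ell y^2}
\]
and $u_m$ is the value at $\mathrm{diag}(\ell^m,1)$ of a fixed matrix coefficient of the tempered representation $\pi_{g,\cF,\ell}$. For large $m$, the number $u_m$ is a fixed linear combination of terms $m^jy^m$ with $|y|\leq\ell^{-1}$. So $J_{\cF,\ell}$ is a rational function of $Z_\ell$ with no pole in $[-2\sqrt\ell,2\sqrt\ell]$. It is nonzero at $f$: for $\cF=\Q^2$ by the unramified computation in \cite{Ich}, and for $\cF=F$ by the first assertion.

Finally, the Euler factors of $\varphi$ and $\varphi\otimes\eta$ agree at the primes split in $F$. Their inverses at $\ell\mid D$ are polynomials in $Z_\ell$ that do not vanish at $f$. Cross-multiplying and clearing denominators gives \eqref{eq:ratio}.
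\end{proof}

\subsection{$p$-adic interpolation}

Let $\pp$ be the prime of $\cF$ above $p$ corresponding to the first variable, and $\pp'$ the other one. For $G=\sum c(\mu)e^{2\pi i\,\mathrm{tr}(\mu z)}$, let $G^{[\pp]}$ be the sum of the terms with $\pp\nmid\mu$. Let $\theta_1$ be the operator multiplying $c(\mu)$ by $\mu$, and let $e_{\rm ord}$ be Hida's projector. For $\cF=\Q^2$ the next computation is contained in \cite[\S4]{DR1}.

\begin{lem}\label{lem:euler}
Let $G=G_{\cF,Q}$, and let $\varphi$ be an ordinary newform occurring in $S_2(\Gamma_0(NQ^2))$, with unit root $\alpha$. On the $\varphi$-isotypic component,
\[
e_{\rm ord}(G^{[\pp]}|)=\frac{\prod_{a,b}(1-ab/\alpha)}{1-\alpha^{-2}}\cdot e_{\rm ord}(G|).
\]
The factor is finite and nonzero.
\end{lem}

\begin{proof}
Let $V,V'$ be the level raising operators at $\pp,\pp'$. Write $\mathrm{pr}(G')$ for the $\varphi$-component of $e_{\rm ord}(G'|)$. Then $\mathrm{pr}(VV'G')=\alpha^{-1}\mathrm{pr}(G')$. If $G'$ is $\pp$-depleted, then $(V'G')|$ is killed by $U_p$, so $\mathrm{pr}(V'G')=0$. The same holds with the two primes exchanged.

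Put $G_{ab}=(1-a'V)(1-b'V')G$, where $a',b'$ are the other roots. The identity $1-abVV'=(1-aV)+aV(1-bV')$ gives
\[
(1-ab/\alpha)\,\mathrm{pr}(G_{ab})=\mathrm{pr}(G^{[\pp]}).
\]
Since $G=\sum_{a,b}\frac{a}{a-a'}\frac{b}{b-b'}G_{ab}$, summing gives the formula. The last claim holds because $|\alpha|=\sqrt p$ and the $ab$ are roots of unity.
\end{proof}

Let $\bff$ be the Hida family of $f$. It is \'etale over weight space near $k=2$. We consider weights $k\equiv2\pmod{2(p-1)}$ close to $2$, and write $f_k\in S_k(\Gamma_0(N))$ for the newform whose $p$-stabilisation is $\bff_k$. The forms $e_{\rm ord}\bigl((\theta_1^{k/2-1}G_\cF^{[\pp]})|\bigr)$ are the specialisations of an ordinary $\Lambda$-adic form. Their coefficient along $\bff_k$ is therefore an analytic function $\sL_\cF(k)$ near $k=2$. Up to a unit, $\sL_{\Q^2}$ is the triple product $p$-adic $L$-function of $(\bff,g,h)$. By Lemma~\ref{lem:euler} and Proposition~\ref{prop:ratio},
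\begin{equation}\label{eq:LF}
\sL_F(2)\neq0 .
\end{equation}

\section{Diagonal classes}

In this section we recall the diagonal classes and their reciprocity law, and we prove a relation between different tame levels. Put $V=V_pE\otimes\Phi$. Let $\bV$ be the self-dual twist of the Galois representation of $\bff$, over the completed local ring $\Phi[[t]]$ at $t=k-2=0$, and let $\bV^+\subset\bV$ be its ordinary line at $p$. Restriction at $p$ gives a map
\[
\partial:\rH^1(\Q,\bV)\to\rH^1(\Q_p,\bV/\bV^+)\simeq\Phi[[t]].
\]

\subsection{The explicit reciprocity law}

Let $\breve g=g(dz)$ and $\breve h=h(d'z)$ have level dividing an integer $M'$ prime to $p$. The construction of \cite[\S8.1]{BSV} (see also \cite{DR4}, and \cite{ACR} for integral coefficients) gives classes
\[
\kappa_{a,b}(\breve g,\breve h)\in\rH^1\bigl(\Q,\rH^1_{\text{\'et}}(Y_0(M')_{\overline\Q},\sO(1))^{\rm ord}\bigr).
\]
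We recall its shape. Let $Y$ and $Y_g$ be the modular curves of levels $\Gamma_1(N_g)\cap\Gamma_0(M'p)$ and $\Gamma_1(N_g)\cap\Gamma_0(p)$. One starts from an integral section $\mathbf{Det}$ of a tensor product of three $\Lambda$-adic sheaves on $Y$. Its definition involves only the $p$-adic Tate module and the level structure at $p$. One pushes it forward along
\[
(1,\pi_d,\pi_{d'}):Y\to Y\times Y_g\times Y_g,
\]
applies the Hochschild--Serre map and the ordinary projectors, and specialises to weights $(2,1,1)$. The first factor is pushed down to $Y_0(M')$. The other two are projected to $V_g$ and $V_h$ by means of the stabilisations $a$ and $b$, and then contracted.

Denominators come only from these two fixed projections, and we clear them once and for all. By the projection formula, the bilinear map $(\breve g,\breve h)\mapsto\kappa_{a,b}(\breve g,\breve h)$ is equivariant for correspondences away from $p$, just as the product $(\breve g,\breve h)\mapsto\breve g\breve h$ is. Put
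\[
\kappa_Q=\pi_{d_1*}\,\kappa_{a,b}\bigl(g(d_2z),h(d_3Q^2z)\bigr),
\]
a class of level $NQ^2$. The class $\kappa_{a,b}\in\rH^1(\Q,V)$ of the Introduction is the $f$-component of $\kappa_1$.

\begin{thm}[Bertolini--Seveso--Venerucci, Darmon--Rotger]\label{thm:ERL}
\hfill
\begin{itemize}
\item[(i)] Up to a nonzero scalar, $\kappa_{a,b}$ is the value at $t=0$ of a class $\bk\in\rH^1(\Q,\bV)$. If $ab\neq1$ then $\partial\bk=0$. If $ab=1$ then $\partial\bk$ is a unit multiple of $\sL_{\Q^2}$.
\item[(ii)] Let $\varphi$ be an ordinary newform occurring in $S_2(\Gamma_0(NQ^2))$, with unit root $\alpha_\varphi$. If $ab\neq1$, the $\varphi$-component of $\kappa_Q$ is crystalline at $p$. If $ab=1$, then on the $\varphi$-component
\[
\cE_1(\alpha_\varphi)\exp^*(\res_p\kappa_Q)=\cE_2(\alpha_\varphi)\,\Xi^2_{\Q^2,Q},
\]
where $\cE_1,\cE_2$ are polynomials over $\sO$, independent of $Q$ and $\varphi$, that do not vanish at $\alpha_f$.
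\end{itemize}
\end{thm}

\begin{proof}
This is a restatement of \cite[Cor.~8.2 and Thm.~A]{BSV}. (The tame level there is the least common multiple of the three conductors, but the arguments use only that it is a common multiple prime to $p$.) We explain the translation.

By (reg), $V_g\otimes V_h$ is locally at $p$ the sum of the four lines $V_g^\pm\otimes V_h^\pm$. The first cited result says that the class is balanced. That is, its $(-,-)$-component vanishes, and its $(+,-)$- and $(-,+)$-components come from the ordinary line of the first factor. If $ab\neq1$, the contraction is supported on the two mixed lines, which gives the claims in that case.

If $ab=1$, the contraction is supported on the other two lines, and so it picks out the $(+,+)$-component. The second cited result says that Perrin-Riou's logarithm sends this component to the triple product $p$-adic $L$-function, for every choice of test vectors. In weights $(2,1,1)$ this logarithm is the dual exponential multiplied by $(1-\alpha_\varphi^{-1})/(1-\alpha_\varphi/p)$, by a power of $\alpha_\varphi$, and by a nonzero constant. In particular it is an isomorphism over $\Phi[[t]]$, whence (i). Letting the test vector for $\varphi$ vary identifies the image of the class with $e_{\rm ord}(\breve g^{[p]}\breve h)$. Part (ii) then follows from Lemma~\ref{lem:euler}, since removing the $p$-stabilisation introduces only constants, powers of $\alpha_\varphi$, and the nonzero factors $1-\alpha_\varphi^{-2}$ and $1-p\alpha_\varphi^{-2}$.
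\end{proof}

Since $L(E,1)=0$, formula \eqref{eq:ratio} shows that $\Xi^2_{\Q^2,1}$ has no $f$-component. Hence all four classes $\kappa_{a,b}$ lie in $\Sel(\Q,V)$.

\subsection{A tame norm relation}

For $q\mid Q$ put
\[
\spe_q=\pi_{1*}-T_q\pi_{q*}+q\,\pi_{q^2*},
\]
a map that removes $q^2$ from the level. Up to the Atkin--Lehner involution and a power of $q$, it is adjoint to $q$-depletion, so $\spe_q\circ U_q=0$. Let $\spe$ be the composite of the $\spe_q$ for $q\mid Q$, followed by projection to the $f$-component. Relations of the following type appear in \cite{ACR}.

\begin{lem}\label{lem:norm}
Suppose that every $q\mid Q$ is congruent to $1$ modulo $p$, has trivial Frobenius on $V_g$, and satisfies $a_q(f)\not\equiv2\pmod p$. Then $\spe(\kappa_Q)$ is a unit multiple of $\kappa_{a,b}$, and $\spe(\Xi^2_{F,Q})$ is a unit multiple of the $f$-component of $\Xi^2_{F,1}$.
\end{lem}

\begin{proof}
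We treat one prime $q$ at a time and ignore powers of $q$. Both objects are values of an equivariant bilinear map $\beta$ on $\pi_{g,q}\times\pi_{h,q}$. For a vertex $v$ of the tree of $\PGL_2(\Q_q)$, let $g_v,h_v$ be the corresponding spherical vectors. The adjacency operator acts on them by $2\sqrt q$.

The object of level $q^2$ is $\beta(g_{v_0},h_{v_2})$, for a path $v_0,v_1,v_2$. The three trace maps sum over the paths with $v_0$, $v_1$ or $v_2$ fixed. Fixing $v_0$ or $v_2$ gives $4q-(q+1)$ times the object of level one. Fixing $v_1$ gives the sum over all pairs of neighbours minus the sum over equal pairs, which is $4q-T_q$ times that object. So $\spe_q$ produces the operator
\[
(q+1)(3q-1)-T_q(4q-T_q)\equiv(T_q-2)^2\pmod p.\qedhere
\]
\end{proof}

\subsection{The strict Selmer group}

Put $\Sel_{\rm str}(V)=\ker(\res_p)\otimes\Phi$. Recall that $V$ has no local cohomology at primes $\ell\neq p$, and that $\rH^0(\Q_p,V)=\rH^2(\Q_p,V)=0$. Under the cup product $\rH^1(\Q_p,V)$ is a hyperbolic plane, and $\rH^1_f(\Q_p,V)$ is one of its two isotropic lines.

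\begin{lem}\label{lem:str}
\hfill
\begin{itemize}
\item[(i)] The image of $\rH^1(\Q,V)$ in $\rH^1(\Q_p,V)$ is $\rH^1_f(\Q_p,V)$ if $\res_p\neq0$ on $\Sel(\Q,V)$. Otherwise it is the other isotropic line.
\item[(ii)] We have $\dim\Sel_{\rm str}(V)=1$ if and only if $\dim\Sel(\Q,V)=2$ and $\res_p\neq0$.
\end{itemize}
\end{lem}

\begin{proof}
By Poitou--Tate duality the image is its own orthogonal complement, which gives (i). The dimension of $\Sel(\Q,V)$ is even by the $p$-parity theorem \cite{DD}, and $\Sel_{\rm str}(V)$ has codimension at most one. This gives (ii).
\end{proof}

\section{Elliptic curves with CM}

In this section we prove Theorem~\ref{thmA}. We first factor $\sL_{\Q^2}^2$ near weight two, and then descend to $t=0$ by global duality.

\subsection{Factorisation of the $p$-adic $L$-function}

After an isogeny we may assume that $E$ has CM by the maximal order of an imaginary quadratic field $K$. Let $\psi$ be its Hecke character. Then $f_k$ is the theta series of $\psi^{k-1}$, and $\bV$ is induced from the anticyclotomic deformation of $\psi$.

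Let $\mathcal L_\psi(k)$ and $\mathcal L_{\psi\eta}(k)$ be the anticyclotomic Katz $p$-adic $L$-functions \cite{Katz}. They interpolate $L(f_k,k/2)$ and $L(f_k\otimes\eta,k/2)$. The interpolation factors are the same, because $\eta$ is trivial at $p$. In particular $\mathcal L_\psi(2)=0$ and $\mathcal L_{\psi\eta}(2)\neq0$.

\begin{prop}\label{prop:factor}
The functions $\sL_{\Q^2}^2$ and $\mathcal L_\psi$ generate the same ideal of $\Phi[[t]]$.
\end{prop}

\begin{proof}
Let $k=2+2(p-1)p^m$ with $m$ large. The nearly holomorphic form $(\delta_1^{k/2-1}G_\cF)|$ is the sum of $\Xi^k_{\cF,1}$ and of Maass--Shimura derivatives of forms of lower weight. Take constant terms in $1/\mathrm{Im}(z)$. Since $e_{\rm ord}$ kills derivatives, we get
\[
e_{\rm ord}\,\Xi^k_{\cF,1}=e_{\rm ord}\bigl((\theta_1^{k/2-1}G_\cF)|\bigr)\equiv e_{\rm ord}\bigl((\theta_1^{k/2-1}G_\cF^{[\pp]})|\bigr)\pmod{p^{k/2-1}}.
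\]
Let $\lambda$ be $e_{\rm ord}$ followed by the coefficient along $\bff_k$. Its denominator is bounded as $m\to\infty$, by \'etaleness. Hence $\lambda(\Xi^k_{\cF,1})=\sL_\cF(k)+O(p^{k/2})$. By \eqref{eq:ratio}, the analytic function
\[
\cP_1(f_k)\,\sL_{\Q^2}(k)^2\,\mathcal L_{\psi\eta}(k)-\cP_2(f_k)\,\sL_F(k)^2\,\mathcal L_\psi(k)
\]
is $O(p^{k/2})$ at these weights. A nonzero analytic function would have valuation $O(m)$ there, so this one is zero. The result follows from \eqref{eq:LF}.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}

Put $\bV_m=\bV/t^m\bV$. Let $\Sel(\bV_m)$ be the kernel of $\partial$ on $\rH^1(\Q,\bV_m)$, and $\Sel_{\rm str}(\bV_m)$ the kernel of restriction at $p$.

Since $E$ has root number $+1$, the theorem of Agboola--Howard \cite[Thm.~2.4.17]{AH} says that the dual anticyclotomic Selmer group of $\psi$ is torsion, with characteristic ideal generated by $\mathcal L_\psi\neq0$ after inverting $p$. As $V$ has no local or global invariants, its localisation at $t$ controls the groups $\Sel(\bV_m)$ exactly. Thus
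\begin{equation}\label{eq:IMC}
\mathrm{length}\,\Sel(\bV_m)=\ord_t\mathcal L_\psi<\infty\qquad(m\gg0).
\end{equation}

The module $\rH^1(\Q,\bV)$ is torsion-free, so \eqref{eq:IMC} shows that $\partial$ is injective on it. If $ab\neq1$, Theorem~\ref{thm:ERL}(i) gives $\bk=0$, and hence $\kappa_{a,b}=0$.

Suppose that $ab=1$. Then $\partial\bk\neq0$, so $\rH^1(\Q,\bV)$ is free of rank one. Write $\bk=t^rz$ with $z$ a generator, and put $e=\ord_t\partial z$. Then $\kappa_p(E,g)\neq0$ if and only if $r=0$. By Proposition~\ref{prop:factor},
\begin{equation}\label{eq:len}
\mathrm{length}\,\Sel(\bV_m)=2(r+e)>0 .
\end{equation}
The free module $\rH^1(\Q_p,\bV)$ has a hyperbolic basis $\varepsilon,w$, with $\varepsilon$ spanning $\rH^1(\Q_p,\bV^+)$. By global reciprocity $\res_pz$ is isotropic. It is therefore a unit multiple of $t^ew$.

The group $\rH^1(\Q,\bV_m)$ contains the free rank one $\Phi[t]/t^m$-module spanned by $z$. This module is injective, so it is a direct summand. Its complement is isomorphic to a submodule of the torsion of $\rH^2$ of $\bV$, and so has bounded length. For large $m$, the image of $\partial$ on $\rH^1(\Q,\bV_m)$ therefore has colength $e$. By Poitou--Tate duality, $\Sel(\bV_m)/\Sel_{\rm str}(\bV_m)$ has length $e$. Together with \eqref{eq:len} this gives
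\begin{equation}\label{eq:lenstr}
\mathrm{length}\,\Sel_{\rm str}(\bV_m)=2r+e .
\end{equation}
Note that $\Sel_{\rm str}(\bV_m)$ has socle $\Sel_{\rm str}(V)$, and contains the cyclic module of length $e$ generated by $t^{m-e}z$.

If $r=0$, then $e>0$, and $\Sel_{\rm str}(\bV_m)$ is cyclic by \eqref{eq:lenstr}. So $\Sel_{\rm str}(V)$ is the line spanned by $\kappa_p(E,g)$.

Conversely, suppose that $\dim\Sel_{\rm str}(V)=1$. Consider the module of classes in $\rH^1(\Q,\bV_m)$ whose restriction at $p$ is a multiple of $w$. By Lemma~\ref{lem:str} its socle is $\Sel_{\rm str}(V)$, so its length is at most $m$. It contains $z$, and is therefore generated by $z$. Hence $\Sel_{\rm str}(\bV_m)$ has length $e$, and $r=0$. In view of Lemma~\ref{lem:str}(ii), Theorem~\ref{thmA} follows.\qed

\begin{rem}
The descent above uses only that $(\partial\bk)^2$ generates the same ideal as $\mathcal L_\psi$. The modified class of \cite{Cas1} lies in a family with this property, by the factorisation and reciprocity law proved there. So the argument also recovers \cite[Thm.~B]{Cas1}, and that class spans the same subspace as $\kappa_p(E,g)$ for every $g$.
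\end{rem}

\section{Tame deformations}

In this section we assume (a)--(c) and construct the deformations of $f$ needed for Theorem~\ref{thmB}. Let $G_S$ be the Galois group of the maximal extension of $\Q$ unramified outside $Np\infty$, and let $G_{S,Q}$ be its analogue for $NpQ\infty$.

\subsection{Hecke algebras}

Let $F_0$ be the compositum of $F$ and the field cut out by $V_g$. Call a prime $q\nmid MDp$ \emph{auxiliary} if it splits completely in $F_0$ and its Frobenius has eigenvalues $2$ and $1/2$ on $E[p]$. Such primes satisfy the hypotheses of Lemma~\ref{lem:norm}. The module $E[p]$ has no local cohomology at $q$, nor, by (b), at any $\ell\mid N$. The same then holds for its deformations.

Let $Q$ be a product of distinct auxiliary primes, and let $\Delta_Q$ be the maximal $p$-quotient of $(\Z/Q)^\times$. Consider the full Hecke algebra over $\Z_p$ of weight two and level $\Gamma_0(NQ^2)$, and its maximal ideal attached to the $Q$-depletion of $f$. Let $\bT_Q$, $T_Q$, $S_Q$ and $B_Q$ be the localisations at this ideal of the Hecke algebra and of
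\[
\rH^1_{\text{\'et}}(Y_0(NQ^2)_{\overline\Q},\Z_p(1)),\qquad S_2(\Gamma_0(NQ^2),\Z_p),\qquad\rH_1(X_0(NQ^2),\text{cusps},\Z_p)^+ .
\]

\begin{lem}\label{lem:TW}
We have $\bT_Q\simeq\Z_p[\Delta_Q]$, and $T_Q$, $S_Q$, $B_Q$ are free over it of ranks $2$, $1$, $1$. At $q\mid Q$ the representation $T_Q$ is a sum of two characters, and inertia acts on the one lifting the eigenvalue $2$ through its natural map to $\Delta_Q$. The map $\spe$ induces $T_Q\otimes_{\bT_Q}\Z_p\simeq T_pE$.
\end{lem}

\begin{proof}
This is part of the Taylor--Wiles method \cite{Wil,DDT}; we recall the argument. Let $R_Q^{\rm fl}$ be the ring of finite flat deformations of $E[p]$ on $G_{S,Q}$ with cyclotomic determinant. The local splitting at $q$ makes it a $\Z_p[\Delta_Q]$-algebra. Its quotient by the augmentation ideal is $\Z_p$, by (c). So it is a quotient of $\Z_p[\Delta_Q]$.

By (a), each newform contributing to $\bT_Q$ has level divisible by $N$. It contributes only through its $Q$-depletion, because the other eigenvalues of $U_q$ are units. Hence $\bT_Q$ is reduced and is a quotient of $R_Q^{\rm fl}$. By Carayol's lemma on lifting the nebentypus, followed by a twist, every character of $\Delta_Q$ occurs. Thus $\bT_Q=\Z_p[\Delta_Q]$. Freeness is \cite[Thm.~2.1]{Wil}, and the surjectivity of $\spe$ is Ihara's lemma in the form given in \cite[Ch.~2, \S2]{Wil}.
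\end{proof}

Write $f_\chi$ for the newform attached to a character $\chi$ of $\Delta_Q$. Fix bases of the three free modules, with the basis of $T_Q$ lifting a fixed basis of $T_pE$. We obtain the following objects.
\begin{itemize}
\item The class $\kappa_Q\in\rH^1(G_{S,Q},T_Q\otimes\sO)$. It is unramified at each $\ell\nmid NpQ$, because its restriction at $\ell$ is torsion while $\rH^1(I_\ell,T_Q)$ is torsion-free.
\item The coordinates $\Xi_Q,\Xi_Q'\in\bT_Q\otimes\sO$ of $\Xi^2_{\Q^2,Q}$ and $\Xi^2_{F,Q}$.
\item The coordinates $\Theta_Q,\Theta'_Q\in\bT_Q$ of the symbols $\{\infty,0\}$ and $\sum_{j\bmod D}\eta(j)\{\infty,j/D\}$.
\item A crystalline class $\varepsilon_Q\in\rH^1(\Q_p,T_Q)$ such that the $\bT_Q$-valued cup product $\langle x,\varepsilon_Q\rangle$ is the coordinate of $p\exp^*(x)\in S_Q$. The map $p\exp^*$ is integral because the exponential of the Jacobian converges on $p$ times its Lie algebra. So $\varepsilon_Q$ exists by local duality.
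\end{itemize}
Let $\alpha\in\bT_Q$ be the unit root at $p$, and evaluate $\cP_i$ at $Z_\ell=T_\ell$. If $ab=1$, then
\begin{equation}\label{eq:two}
\cE_1(\alpha)\,\langle\res_p\kappa_Q,\varepsilon_Q\rangle=p\,\cE_2(\alpha)\,\Xi_Q,
\qquad
\cP_1\,\Xi_Q^2\,\Theta'_Q=\sqrt D\,\cP_2\,(\Xi_Q')^2\,\Theta_Q .
\end{equation}
Indeed, these hold after applying each $\chi$, by Theorem~\ref{thm:ERL}(ii) and Proposition~\ref{prop:ratio}. For the second identity we use that $f_\chi$ and $f_\chi\otimes\eta$ have the same Euler factors at $q\mid Q$.

\subsection{Pfaffian relations in the Selmer group}

Let $x_1,\dots,x_n$ be a basis of the $p$-Selmer group $\Sel_p(E/\Q)\subset\rH^1(G_S,E[p])$. The integer $n$ is even, by the Cassels--Tate pairing and \cite{DD}. If $n=0$ then Theorem~\ref{thmB} is trivial, so we assume that $n\geq2$.

Introduce a variable $t_s$ for each pair $s=(i,j)$ with $1\leq i<j\leq n$. Let $A_{\rm gen}$ be the alternating matrix with entries $t_{(i,j)}$ above the diagonal, and put
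\[
R_m=\Z_p[[(t_s)_s]]/\bigl((1+t_s)^{p^m}-1\bigr)_s,\qquad I=(t_s)_s .
\]
Suppose that $Q=\prod_sq_sq_s'$ is a product of distinct auxiliary primes congruent to $1$ modulo $p^m$. Fix a generator of $\Z_p(1)$, and hence a generator $\tau_q$ of tame inertia at each $q$. Define $\bT_Q\to R_m$ by
\[
\tau_{q_s}\mapsto1+t_s,\qquad\tau_{q_s'}\mapsto(1+t_s)^{-1}.
\]

Since $E[p]$ has no invariants, the functor $W\mapsto\rH^1(G_{S,Q},T_Q\otimes W)$ on finite $R_m$-modules is left exact. So is the subfunctor of classes whose extension is finite flat at $p$, because subobjects of finite flat modules are finite flat. These functors are therefore of the form $\Hom(Y_m,W)$ and $\Hom(X_m,W)$, for finitely generated $R_m$-modules $Y_m\twoheadrightarrow X_m$.

As there is no local cohomology at $q\mid Q$, the modules $Y_m/I$ and $X_m/I$ do not depend on $m$ or $Q$. Moreover $X_m/(p,I)$ is dual to $\Sel_p(E/\Q)$. Choose generators $e_1,\dots,e_n$ of $X_m$ lifting the basis dual to the $x_i$.

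\begin{prop}\label{prop:pf}
For every $m\geq1$ one can choose $Q$ so that there is a matrix $A\in M_n(R_m)$ with
\[
A\equiv A_{\rm gen}\pmod{(p,I^2)},\qquad A\cdot(e_1,\dots,e_n)^{\rm t}=0\ \text{ in }X_m^n .
\]
\end{prop}

\begin{proof}
Put $\fg=\ad^0E[p]$ and $G'=\ker(G_\Q\to\GL(E[p]))$. Using the Weil pairing $(\,,)$, define a symmetric pairing
\[
\mu:E[p]\times E[p]\to\fg^*(1),\qquad\mu(v,v')(U)=(Uv,v').
\]

\emph{Step 1: cochains.} The class $\mu(x_i\cup x_j)\in\rH^2(G_S,\fg^*(1))$ is locally trivial. At $\ell\mid N$ this follows from (b). At $p$ it suffices to pair with elements $U\in\rH^0(\Q_p,\fg)$, and the classes $Ux_i$ and $x_j$ are finite flat, hence orthogonal. By (c), $\rH^1(G_S,\fg)$ contains no nonzero locally trivial class. Poitou--Tate duality then gives cochains $\phi_{ij}$ on $G_S$ with
\[
d\phi_{ij}=\mu(x_i\cup x_j).
\]
If $\upsilon=\gamma\gamma'\gamma^{-1}\gamma'^{-1}$ with $\gamma,\gamma'\in G'$, this equation gives, for all $\sigma\in G_\Q$,
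\begin{equation}\label{eq:comm}
\phi_{ij}(\upsilon\sigma)-\phi_{ij}(\sigma)=\mu(x_i(\gamma'),x_j(\gamma))-\mu(x_i(\gamma),x_j(\gamma')).
\end{equation}
On the other hand, a cocycle with values in $E[p]$ or $\fg^*(1)$ takes the same value at $\sigma$ and $\upsilon\sigma$.

\emph{Step 2: the primes.} We have $\rH^1(\GL_2(\F_p),E[p])=0$, and $E[p]$ is absolutely irreducible. So the $x_i$ define a surjection $G_\Q\to E[p]^n\rtimes\GL_2(\F_p)$. The conjugates of inertia at $p$ generate the target. Since $F_0$ is unramified at $p$, the map remains surjective on $G_{F_0}$.

As $\mathrm{SL}_2(\F_p)$ is perfect, there is an element $\sigma$ of the commutator subgroup of $G_{F_0}$ acting on $E[p]$ by $\mathrm{diag}(2,1/2)$. Put $H=\mathrm{diag}(1,-1)\in\fg$. Since $\sigma-1$ is invertible on $E[p]$, we may and do choose the cocycles $x_i$ in Step~1 so that $x_i(\sigma)=0$.

Choose $v,v'$ with $(Hv,v')=1$. For $s=(i_0,j_0)$ choose $\gamma,\gamma'\in G'\cap G_{F_0}$ with $x_i(\gamma)=\delta_{ii_0}v$ and $x_i(\gamma')=\delta_{ij_0}v'$, and let $\upsilon_s$ be their commutator. Take a finite quotient of $G_\Q$ which determines the action on $F_0(\mu_{p^m})$ and on $E[p]$, and through which the $x_i$, the $\phi_{ij}$ and all cocycles $G_S\to\fg^*(1)$ factor. By Chebotarev's theorem there are distinct primes $q_s$ and $q_s'$, with decomposition groups whose Frobenius elements are $\sigma$ and $\upsilon_s\sigma$ in this quotient. They are auxiliary.

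\emph{Step 3: the first order deformation.} Modulo $(p,I^2)$, the action on $T_Q\otimes R_m$ is that on $E[p]$ multiplied by $1+\sum_st_sc_s$. Here $c_s$ is a finite flat cocycle with values in $\fg$. It satisfies $c_s(\tau_{q_s})=H$ and $c_s(\tau_{q_s'})=-H$, and it is unramified at the other primes dividing $Q$.

Every cocycle $G_S\to\fg^*(1)$ has the same value at $\sigma$ and $\upsilon_s\sigma$. By Poitou--Tate duality there is thus a class with the same ramification at $Q$ as $c_s$ that is trivial at all primes dividing $Np$. By (c) it is the class of $c_s$. So at each such prime we may write $c_s=dU_s$ with $U_s\in\fg$.

\emph{Step 4: reciprocity.} Let $W=X_m/(p,I^2)$. The universal flat class in $\rH^1(G_{S,Q},T_Q\otimes W)$ is represented by $\sum_ix_i\otimes e_i+x'$, where $x'$ is a cochain with values in $E[p]\otimes IW$ and
\[
dx'=-\sum_{s,i}(c_s\cup x_i)\otimes t_se_i .
\]
For each $j$, the cochain
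\[
\omega_j=x'\cup x_j-\sum_{s,i}(c_s\cup\phi_{ij})\otimes t_se_i
\]
is therefore a $2$-cocycle with values in $\mu_p\otimes IW$. Its local invariants sum to zero.

At a prime dividing $Np$, the cochain $x''=x'+\sum_{s,i}U_sx_i\otimes t_se_i$ is a cocycle, and $\omega_j$ is cohomologous to $x''\cup x_j$. At $\ell\mid N$ this class is zero by (b). At $p$, the map $1+\sum t_sU_s$ trivialises the deformation and sends the universal class to $\sum x_i\otimes e_i+x''$. Hence $x''$ is finite flat, and the invariant is again zero.

At $q\mid Q$ the cocycles $x_i$ vanish identically on the decomposition group, so $\phi_{ij}$ restricts to an unramified cocycle. Up to a universal sign, the invariant of $c_s\cup\phi_{ij}$ is $\phi_{ij}(\mathrm{Frob}_q)(c_s(\tau_q))$. Summing over $q\mid Q$ gives
\[
\sum_{s,i}\bigl(\phi_{ij}(\upsilon_s\sigma)-\phi_{ij}(\sigma)\bigr)(H)\,t_se_i=0\quad\text{in }W .
\]
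By \eqref{eq:comm}, for $s=(i_0,j_0)$ the coefficient is $\delta_{ij_0}\delta_{ji_0}-\delta_{ii_0}\delta_{jj_0}$. So the rows of $A_{\rm gen}$ are relations in $W$. Lifting them to $X_m$ gives $A$.
\end{proof}

\subsection{The modular element}

We use the following consequence of the cyclotomic main conjecture.

\begin{thm}\label{thm:BSD}
Let $\varphi$ be an ordinary newform of weight two, with trivial character, level prime to $p$ and residual representation $E[p]$. Suppose that $E(\Q_\ell)[p]=0$ for all $\ell$ dividing its level. Let $\Omega_\varphi^+$ be its canonical period and $\sO_\varphi$ its $p$-adic coefficient ring. Then $\sO_\varphi/(L(\varphi,1)/\Omega^+_\varphi)$ and the Bloch--Kato Selmer group of $V_\varphi/T_\varphi$ have the same length.
\end{thm}

\begin{proof}
The Tamagawa factors are trivial. If $E$ has a prime of multiplicative reduction, then $E[p]$ is ramified there by (a), and the statement is \cite[Thm.~B]{Ski}, which rests on \cite{Kato,SU}. In general the same descent applies to \cite[Thm.~C]{Xu}. That theorem proves the integral cyclotomic main conjecture for ordinary newforms of even weight, trivial character and level prime to $p\geq5$ whose residual representation is absolutely irreducible over $\Q(\mu_p)$.
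\end{proof}

Let $v_p$ be the $p$-adic valuation. Fix a root of unity $\zeta$ of order $p^{m_0}\geq p^2$ with $n\,v_p(\zeta-1)<v_p(\varpi)$. For $m\geq m_0$, let $\chi$ be the character of $R_m$ sending $1+t_s$ to $\zeta$ if $s=(2i-1,2i)$ for some $i$, and to $\zeta^p$ otherwise.

\begin{lem}\label{lem:theta}
For $Q$ as in Proposition~\ref{prop:pf}, we have $v_p(\chi(\Theta_Q))\leq n\,v_p(\zeta-1)$.
\end{lem}

\begin{proof}
The matrix $\chi(A)$ is $\zeta-1$ times an invertible matrix over $\Z_p[\zeta]$. So $X_m\otimes_\chi\Z_p[\zeta]$ has length at most $n$. Its dual contains the Bloch--Kato Selmer group of $f_\chi$.

The character $\chi$ is nontrivial at every $q\mid Q$, so $f_\chi$ has level $NQ^2$. Since $\chi$ maps $B_Q$ onto $\Z_p[\zeta]$, the number $\chi(\Theta_Q)$ is a unit multiple of $L(f_\chi,1)/\Omega^+_{f_\chi}$. Now apply Theorem~\ref{thm:BSD}.
\end{proof}

\section{Elliptic curves without CM}

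In this section we pass to the limit in $m$ and prove Theorem~\ref{thmB}.

\subsection{Patching}

Extend all scalars to $\sO$. Put $R=\sO[[(t_s)_s]]$, and let $\cR$ be its localisation at the prime ideal $I$. Both rings are factorial. The ring $\cR$ has residue field $\Phi$; we denote its maximal ideal by $\fM$, and reduction modulo $\fM$ by $x\mapsto x(0)$.

For $x\in R$, let $\ord(x)$ be the lowest degree of a nonzero term of $x$ modulo $\varpi$. This function is additive on products, and it vanishes only on units.

For each $m$ choose $Q$ as in Proposition~\ref{prop:pf}. Consider the following data over $R_m\otimes\sO$:
\begin{itemize}
\item the modules $Y_m\to X_m$, with their identifications modulo $I$ and lifts of the $e_i$ to $Y_m$;
\item the homomorphism $\kappa_Q:Y_m\to R_m\otimes\sO$, the matrix $A$, and the elements in \eqref{eq:two};
\item the framed representation of $G_{\Q_p}$ on $T_Q\otimes R_m$, with local cocycles representing $\varepsilon_Q$ and the universal class with values in $T_Q\otimes Y_m$.
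\end{itemize}
The number of generators of $Y_m$ is independent of $m$, and $G_{\Q_p}$ is topologically finitely generated. So modulo each power of the maximal ideal of $R$, these data fall into finitely many isomorphism classes.

A diagonal argument gives data $Y\to X$, $\bk$, $A$, $\Theta$, $\Theta'$, $\Xi$, $\Xi'$, $\mathbf T$, $\varepsilon$ over $R$, whose reduction modulo each such power agrees with that of infinitely many $m$. Each homomorphism $x:Y\to W$ has a restriction $\res_px\in\rH^1(\Q_p,\mathbf T\otimes W)$, functorial in $W$. The following properties pass to the limit.
\begin{itemize}
\item[(P1)] $\Hom_R(Y,\Phi)=\rH^1(\Q,V)$ and $\Hom_R(X,\Phi)=\Sel(\Q,V)$. The class $\bk(0)$ is a unit multiple of $\kappa_{a,b}$, by Lemma~\ref{lem:norm}.
\item[(P2)] If $W$ is finitely generated over $R$ and $\res_px=0$, then $x$ factors through $X$. Clearing denominators, the same holds over $\cR$.
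\item[(P3)] The $e_i$ generate $X$ and satisfy the relations $A$, where $A\equiv A_{\rm gen}\pmod{(p,I^2)}$.
\item[(P4)] $\ord(\Theta)\leq n$, by Lemma~\ref{lem:theta} and the choice of $\zeta$.
\item[(P5)] The classes $\varepsilon$ and $\res_p\bk$ are isotropic. For $\varepsilon_Q$ this holds because it is crystalline, and for $\kappa_Q$ by global reciprocity.
\end{itemize}

\begin{lem}\label{lem:prime}
The module $X$ is $R$-torsion. If a prime element $P$ of $R$ lies in the support of $X$, then $\ord(P)\geq n/2$.
\end{lem}

\begin{proof}
By (P3), $X$ is killed by $\det A$. The lowest homogeneous part of $\det A$ modulo $\varpi$ is $\mathrm{Pf}(A_{\rm gen})^2$. The lowest part of $P$ modulo $\varpi$ is a nonconstant divisor of it, and the generic Pfaffian is irreducible of degree $n/2$.
\end{proof}

The complex $\mathbf R\Gamma(\Q_p,\mathbf T)$ is perfect and compatible with base change, and its fibre at $\fM$ is concentrated in degree one. Hence $\cH=\rH^1(\Q_p,\mathbf T)\otimes_R\cR$ is free of rank two, and
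\[
\rH^1(\Q_p,\mathbf T\otimes W)\otimes_R\cR=\cH\otimes_RW
\]
for every finitely generated $W$.

\begin{lem}\label{lem:L}
Suppose that $ab=1$, and put $\sL=\langle\res_p\bk,\varepsilon\rangle$. Then $0\neq\sL\in\fM$, and $\sL^2$ divides $\Theta$ in $\cR$. Moreover $\res_p\bk=\sL w$ for an element $w\in\cH$ such that $w(0)$ spans the isotropic line other than $\rH^1_f(\Q_p,V)$.
\end{lem}

\begin{proof}
The map $\spe$ sends the basis of $S_Q$ to $u_Qf$, for some $u_Q\in\Z_p$. By Lemma~\ref{lem:norm} and Proposition~\ref{prop:ratio}, $u_Q\,\Xi'_Q(0)$ is a unit multiple of a fixed nonzero number. Hence $\Xi'(0)\neq0$.

Likewise $\spe$ commutes with $\exp^*$, so $u_Q\,\varepsilon_Q(0)$ represents the fixed nonzero functional $p\exp^*$ on $\rH^1(\Q_p,V)$. Hence $\varepsilon(0)$ spans $\rH^1_f(\Q_p,V)$.

The elements $\cE_i(\alpha)$ and $\cP_i$ are units of $\cR$. So \eqref{eq:two} shows that $\sL^2\Theta'$ is a unit multiple of $\Theta$ in $\cR$, and $\Theta\neq0$ by (P4). Also $\sL(0)=0$, since $\kappa_{a,b}$ is a Selmer class.

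Complete $\varepsilon$ to a hyperbolic basis $\varepsilon,w$ of $\cH$, and write $\res_p\bk=\sL'\varepsilon+\sL w$. By (P5) we have $\sL'\sL=0$, so $\sL'=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}

If $ab\neq1$, each $\kappa_Q$ is crystalline by Theorem~\ref{thm:ERL}(ii). It then lies in the local Kummer image of the Jacobian, and so it is finite flat. Thus $\bk:Y\to R$ factors through the torsion module $X$, and $\kappa_{a,b}=0$.

Suppose from now on that $ab=1$. By Lemma~\ref{lem:L}, $\kappa_p(E,g)$ lies in $\Sel_{\rm str}(V)$. By Lemma~\ref{lem:str}(ii), it remains to show that this class is nonzero if and only if $\dim\Sel_{\rm str}(V)=1$.

\medskip
\emph{Suppose that $\dim\Sel_{\rm str}(V)=1$.} Let $J\subset\cR$ be the ideal generated by $\bk(Y)$. Then $\res_p\bk\in J\cH$, so $\sL\in J$. The map
\[
\Hom(J/\fM J,\Phi)\to\rH^1(\Q,V),\qquad\lambda\mapsto\lambda\circ\bk,
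\]
is injective, and $\res_p(\lambda\circ\bk)=\lambda(\sL)\,w(0)$. By Lemma~\ref{lem:str} every global class is crystalline, so $\lambda(\sL)=0$ for all $\lambda$. Thus $\sL\in\fM J$, and the image of the map lies in $\Sel_{\rm str}(V)$.

It follows that $J$ is principal. Write $J=u\cR$, where $u$ is a product of prime elements of $R$ contained in $I$. Choose a prime element $P\in I$ of $R$ dividing $\sL/u$ in $\cR$. The surjection $u^{-1}\bk:Y\otimes\cR\to\cR/P$ has trivial restriction at $p$. By (P2), $P$ lies in the support of $X$, so $\ord(P)\geq n/2$ by Lemma~\ref{lem:prime}.

By Lemma~\ref{lem:L}, $(uP)^2$ divides $\Theta$ in $\cR$. All its prime factors lie in $I$, so it divides $\Theta$ in $R$. Using (P4) we get
\[
2\ord(u)+n\leq\ord(\Theta)\leq n .
\]
Hence $u$ is a unit and $J=\cR$. This means that $\kappa_p(E,g)\neq0$.

\medskip
\emph{Suppose that $\kappa_p(E,g)\neq0$.} Let $\mathbf v$ be the column vector $(\bk(e_i))_i$. Since $\bk(0)$ is a nonzero Selmer class, $\mathbf v(0)\neq0$. We claim that
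\begin{equation}\label{eq:lin}
A\mathbf v\equiv\sL\,\mathbf b\pmod{\fM^2}
\end{equation}
for some $\mathbf b\in\Phi^n$, and that $\mathbf b$ can be taken in the image of $A(0)$ if $\res_p$ vanishes on $\Sel(\Q,V)$.

The first assertion follows from (P2), applied to $\bk$ modulo $\sL$. For the second, Lemma~\ref{lem:str}(i) gives $x\in\rH^1(\Q,V)$ with $\res_px=w(0)$. Applying (P2) to $\bk-\sL x:Y\to\cR/\fM^2$ gives \eqref{eq:lin} with $\mathbf b=A(0)\cdot(x(e_i))_i$.

Let $\mathcal Y$ be the space of row vectors $\mathbf y\in\Phi^n$ with $\mathbf yA(0)=0$ and $\mathbf y\mathbf b=0$. By (P1) and (P3), the corank of $A(0)$ is at least $\dim\Sel(\Q,V)$. So the claim gives $\dim\mathcal Y\geq\dim\Sel_{\rm str}(V)$, whether or not $\res_p$ vanishes.

Let $A_s$ be the coefficient of $t_s$ in $A$. The linear terms of \eqref{eq:lin} give
\[
\mathbf yA_s\mathbf v(0)=0\qquad\text{for all $s$ and all }\mathbf y\in\mathcal Y .
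\]
Scale $\mathbf v(0)$ to a primitive vector of $\sO^n$. Modulo $\varpi$, the $A_s$ form a basis of the alternating matrices. Therefore every $\mathbf y\in\mathcal Y\cap\sO^n$ is proportional to $\mathbf v(0)^{\rm t}$ modulo $\varpi$. Since $\mathcal Y\cap\sO^n$ is saturated, $\dim\mathcal Y\leq1$. Thus $\Sel_{\rm str}(V)$ is the line spanned by $\kappa_p(E,g)$. This completes the proof of Theorem~\ref{thmB}.\qed

\end{document}
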